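\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{center}
{\large\bf Lower bounds on the radial gap of the $X(4140)$ and $X(4685)$ in the QCD sum rules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $X(4685)$ has been identified with the first radial excitation of the $X(4140)$, because the upper root of a two-pole QCD sum rule lies at $4.70\pm0.12\,\rm{GeV}$. We constrain both roots together. If the spectral density is positive and its ratio to $(s-4m_c^2)^p$ is nonincreasing, we prove the sharp inequality
\[
M_2^2-M_1^2\geq\frac{2T^2(M_1^2-4m_c^2)}{(p+1)T^2-(M_1^2-4m_c^2)}
\]
for every continuum threshold and any number of poles. We prove that $p=13/2$ is admissible for the perturbative and $m_c\langle\bar ss\rangle$ terms of the $X(4140)$ current. A second bound allows negative condensate terms at low energies. At the central thresholds it gives $M_2\geq4.86\,\rm{GeV}$ if the one-pole and two-pole sum rules share the $X(4140)$ as ground state. A direct evaluation reproduces the published upper root and places its partner near $3.7\,\rm{GeV}$, so this sum rule does not support the 1S/2S assignment. Finally, we extend the published test of two-meson saturation to arbitrary decay constants, and find that the published two-pole spectrum also fails it.
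\end{abstract}

\section{Introduction}

The first evidence for the $X(4140)$ was a structure near the $J/\psi\phi$ threshold, reported by the CDF collaboration in 2009 \cite{CDF}. The LHCb collaboration fixed its quantum numbers as $J^{PC}=1^{++}$ in 2016 \cite{LHCb16}, and in 2021 found a further $1^+$ resonance, the $X(4685)$, in the same spectrum \cite{LHCb21}. The latter analysis gives
\begin{align}
X(4140):&\quad M=4118\pm11^{+19}_{-36}\,{\rm MeV}\,,\quad \Gamma=162\pm21^{+24}_{-49}\,{\rm MeV}\,,\nonumber\\
X(4685):&\quad M=4684\pm7^{+13}_{-16}\,{\rm MeV}\,,\quad \Gamma=126\pm15^{+37}_{-41}\,{\rm MeV}\,.
\end{align}
The squares of the central masses differ by $4.98\,\rm{GeV}^2$. Wang interpreted the two states as the 1S and 2S $cs\bar c\bar s$ tetraquarks by means of the QCD sum rules \cite{Wang21}; a coupled-channel interpretation is given in Ref.\cite{Yan}. A two-pole sum rule returns two masses, and the assignment requires both to be physical. Here we determine restrictions on the pairs it can return.

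Sect.2 reviews the earlier calculations. In Sect.3 we derive two bounds on the gap and a closed form of the spectral density. Sect.4 contains the numerical results, and Sect.5 the conclusion.

\section{Assignments of the radial excitations based on the two-pole QCD sum rules}

The two-pole method is due to Maior de Sousa and Rodrigues da Silva \cite{MdS}, who noticed that it underestimates the ground state masses of the $\rho$, $\psi$ and $\Upsilon$. In Ref.\cite{Wang14}, Wang applied it to the $Z_c(3900)$ and $Z_c(4430)$. The roots were $(3.91,\,4.70)\,\rm{GeV}$ at the energy scale $\mu=1.5\,\rm{GeV}$ and $(3.58,\,4.51)\,\rm{GeV}$ at $\mu=2.7\,\rm{GeV}$. He observed numerically that no common scale gave both physical masses, and retained one root at each scale.

For the present channel, with the Borel window $T^2=2.7-3.3\,\rm{GeV}^2$, Refs.\cite{WangDi,Wang21} obtain
\begin{align}\label{pub}
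\mbox{one pole, }\mu=2\,{\rm GeV},\ \sqrt{s_0}=4.7\pm0.1\,{\rm GeV}:&\quad M_X=4.14\pm0.10\,{\rm GeV}\,,\nonumber\\
\mbox{two poles, }\mu=3\,{\rm GeV},\ \sqrt{s_0'}=5.1\pm0.1\,{\rm GeV}:&\quad M_2=4.70\pm0.12\,{\rm GeV}\,.
\end{align}
The central residues are $\lambda_X=0.043\,\rm{GeV}^5$ and $\lambda_2=0.108\,\rm{GeV}^5$, and the lower root of the second sum rule is not reported. The choice of scales was later refined \cite{Wang24,Review}, and the assignment is still in use \cite{Wang26}.

The mismatch found in Refs.\cite{MdS,Wang14} is the closest earlier result. It is a numerical observation for particular parameters. To our knowledge, no inequality has been given which explains it and covers all thresholds and numbers of poles.

We use several known ideas. Multi-pole extraction is Prony's method \cite{Abbott}, which for a positive density is Gauss quadrature. For an exact Laguerre weight our first bound reduces to the electrostatic equation of Stieltjes \cite{Szego,Electro}. Our second bound is related to the subtraction scheme of Ref.\cite{Agaev}, where the excited mass lies above the first threshold by construction. Positivity bounds on the weight of a mass band, which constrain a different quantity, were recently obtained for glueballs \cite{Kang}.

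\section{The gap between the 1S and 2S axialvector tetraquark states}

We start from the correlation function
\begin{align}
\Pi_{\mu\mu'}(p)&=i\int d^4x\,e^{ip\cdot x}\langle0|T\{J_\mu(x)J^\dagger_{\mu'}(0)\}|0\rangle\,,\nonumber\\
J_\mu&=\frac{\varepsilon^{ijk}\varepsilon^{imn}}{\sqrt2}\left[s^{Tj}C\sigma_{\mu\nu}c^k\,\bar s^m\gamma_5\gamma^\nu C\bar c^{Tn}-s^{Tj}C\gamma^\nu\gamma_5c^k\,\bar s^m\sigma_{\mu\nu}C\bar c^{Tn}\right].
\end{align}
Let $\rho(s)$ be the QCD spectral density of its spin-1 part. We put $a=4m_c^2$ and $\tau=1/T^2$, and define
\begin{equation}
L[P]=\int_a^{s_0'}ds\,P(s)\rho(s)e^{-\tau s}\,,\qquad\langle P\rangle=\frac{L[P]}{L[1]}\,.
\end{equation}
The $N$-pole sum rule matches the Borel transform and its first $2N-1$ derivatives in $\tau$. With $x_j=M_j^2$ in increasing order and $w_j=\lambda_j^2e^{-\tau x_j}>0$, it states that
\begin{equation}\label{SR}
L[P]=\sum_{j=1}^Nw_jP(x_j)\qquad\mbox{for every polynomial of degree}\leq2N-1\,.
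\end{equation}
For $N=2$, the polynomial $Q(s)=(s-x_1)(s-x_2)$ obeys $L[Q]=L[sQ]=0$. In terms of the variance $\sigma^2=\langle s^2\rangle-\langle s\rangle^2$,
\begin{equation}\label{roots}
x_{1,2}=\langle s\rangle+\frac\delta2\mp\sqrt{\sigma^2+\frac{\delta^2}4}\,,\qquad\delta=\frac{\langle(s-\langle s\rangle)^3\rangle}{\sigma^2}\,.
\end{equation}
The upper root is the mass formula of Ref.\cite{Wang21}.

\medskip\noindent{\bf Bound I.} Suppose that $\rho\geq0$ and that $h(s)=\rho(s)e^{bs}(s-a)^{-p}$ is nonincreasing on $(a,s_0')$, for some $p>-1$ and $b\geq0$. Then every solution of Eq.\eqref{SR} with $N\geq2$ satisfies
\begin{equation}\label{I}
\sum_{j=2}^N\frac{2}{M_j^2-M_1^2}\leq\frac{p+1}{M_1^2-4m_c^2}-\frac1{T^2}-b\,.
\end{equation}
Keeping only $j=2$ and setting $b=0$ gives the inequality in the abstract. Additional poles only add positive terms on the left.

To prove Eq.\eqref{I}, set
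\[
q(s)=\prod_{j\geq2}(s-x_j)\,,\qquad\Phi(s)=(s-a)^{p+1}q(s)^2e^{-(\tau+b)s}\geq0\,.
\]
First, $x_1>a$, because $w_1(x_1-a)q(x_1)^2=L[(s-a)q^2]>0$. Since $h$ is monotone and $\rho$ is integrable, $h\Phi\to0$ at threshold. Integration by parts then gives
\begin{equation}\label{parts}
\int_a^{s_0'}ds\,h\,\Phi'=h(s_0')\Phi(s_0')-\int_a^{s_0'}\Phi\,dh\geq0\,.
\end{equation}
The left side equals $L[P]$ with
\begin{equation}
P=\left[p+1-(\tau+b)(s-a)\right]q^2+2(s-a)qq'\,.
\end{equation}
This polynomial has degree $2N-1$ and vanishes at $x_2,\ldots,x_N$, so Eq.\eqref{SR} evaluates it exactly:
\begin{equation}
L[P]=w_1q(x_1)^2(x_1-a)\left[\frac{p+1}{x_1-a}-\tau-b-\sum_{j\geq2}\frac2{x_j-x_1}\right].
\end{equation}
The bracket is therefore nonnegative, which is Eq.\eqref{I}.

The bound is sharp as a statement valid for all thresholds. Take $N=2$ and $s_0'=\infty$, with $h=1$ for $s<c$ and $h=\epsilon$ for $s>c$. The right side of Eq.\eqref{parts} is $(1-\epsilon)\Phi(c)$, which vanishes when $x_2=c$. For $\epsilon=0$ we have $x_2<c$. For $\epsilon=1$, $x_2$ is the Laguerre node $x_L=a+(p+2+\sqrt{p+2})/(\tau+b)$. By continuity, for every $c\in(a,x_L]$ some $\epsilon\in(0,1]$ gives $x_2=c$, and Eq.\eqref{I} is then an equality.

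\medskip
Next we calculate $\rho$. We omit diagrams in which a gluon is emitted from a propagator, and call the remainder the quark sector. In Euclidean space, with $r=|x|$ and $\hat x=x/r$, the propagators are $S_c=f\,\gamma\cdot\hat x+g$ and $S_s=A\,\gamma\cdot\hat x+B$. Here $g=m_c\Delta(r)$ and $f=-\Delta'(r)$, where $\Delta$ is the scalar propagator of mass $m_c$. With $\Sigma=-\langle\bar ss\rangle$ and $\langle\bar sg_s\sigma Gs\rangle=m_0^2\langle\bar ss\rangle$, the strange propagator of Ref.\cite{WangDi} has
\begin{equation}
A=\frac1{2\pi^2r^3}-\frac{m_s\Sigma r}{48}+\frac{m_s\Sigma m_0^2r^3}{1152}\,,\qquad B=\frac{m_s}{4\pi^2r^2}+\frac\Sigma{12}-\frac{\Sigma m_0^2r^2}{192}\,.
\end{equation}

Resolve the Lorentz indices parallel ($\parallel$) and perpendicular ($i,j,k$) to $\hat x$. The diquark traces are $4(fA+gB)$ for $\sigma_{i\parallel}$ and $\gamma_\parallel\gamma_5$, and $4(fA-gB)$ for $\sigma_{ij}$ and $\gamma_i\gamma_5$. The mixed trace between $\sigma_{ij}$ and $\gamma_k\gamma_5$ has modulus $4|gA-fB|$. Including the color factor 12, the correlator is $192\left[(\delta_{\mu\nu}-\hat x_\mu\hat x_\nu)G_\perp-\hat x_\mu\hat x_\nu G_\parallel\right]$, where
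\begin{equation}
G_\perp=(fA+gB)^2+2(fA-gB)^2-2(gA-fB)^2\,,\qquad G_\parallel=3(f^2A^2-g^2B^2)\,.
\end{equation}

Let $z=s/a$ and $\beta=\sqrt{1-1/z}$. The products $g^2$, $f^2$ and $fg/r$ have the spectral densities $a\beta$, $(2s-a)\beta$ and $m_c\int_a^s\beta\,ds'$, each divided by $64\pi^2$. We use the Mellin transform
\begin{equation}
R(n)=\int_1^\infty dz\,z^{-n}\rho\,,\qquad R_\beta(n)=\frac{\Gamma(3/2)\Gamma(n-1)}{\Gamma(n+1/2)}\,.
\end{equation}
A function $G(r)$ and its Borel transform $\Pi(T^2)$ are related by $16\pi^2G=\int dT^2\,\Pi(T^2)e^{-T^2r^2/4}$. Two rules follow:
\begin{itemize}
\item A factor $r^2$ acts as $4\partial/\partial T^2$, so that $R(n)\to4n(n+1)R(n+1)/a$.
\item The spin-1 part of $\hat x_\mu\hat x_\nu G$ has the Borel transform $(2T^2)^{-1}\int_0^{T^2}\Pi$, so that $R(n)\to R(n)/[2(n+1)]$.
\end{itemize}
The transform of the whole quark sector is thus obtained by replacing each power $r^{2j}$ in $A^2$, $B^2$ and $rAB$ by $X_j$, $Y_j$ and $Z_j$ respectively, and adding the results. With $\nu=n+j$,
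\begin{align}\label{XYZ}
X_j&=C_jR_\beta(\nu)\frac{(\nu+7)(n+1)-2\nu-5}{(\nu-2)(n+1)}\,,&
Y_j&=C_jR_\beta(\nu)\frac{(\nu-8)(n+1)+\nu+1}{(\nu-2)(n+1)}\,,\nonumber\\
Z_j&=m_cC_jR_\beta(\nu-1)\frac{2n+1}{(\nu-1)(n+1)}\,,&
C_j&=\frac{3\cdot4^ja^{1-j}}{\pi^2}\frac{\Gamma(\nu)\Gamma(\nu+1)}{\Gamma(n)\Gamma(n+1)}\,.
\end{align}
We keep terms linear in $m_s$ up to dimension 8. The terms of dimension 0 and 3 coincide with the Mellin transforms of the densities $\rho_0$ and $\rho_3$ printed in Ref.\cite{WangDi}.

\medskip
The perturbative terms and the $m_c\langle\bar ss\rangle$ term form the density $\rho_+$, whose transform is
\[
\frac{X_{-3}}{4\pi^4}+\frac{m_sZ_{-2}}{8\pi^4}+\frac{\Sigma Z_{-1}}{24\pi^2}\,.
\]
We show that
\begin{equation}\label{mono}
\rho_+\geq0\,,\qquad\frac{s\,\rho_+(s)}{(s-a)^{13/2}}\ \mbox{ is nonincreasing for all }s>a\,.
\end{equation}
Introduce the operations $U\rho=\int_1^z\rho\,dy$ and $I_c\rho=z^{c-1}\int_1^z\rho\,y^{-c}dy$. They preserve positivity, and send $R(n)$ to $R(n-1)/(n-1)$ and $R(n)/(n-c)$ respectively.

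If $\rho/(z-1)^p$ is nonincreasing, then $U$, $I_1$, $I_0$ and $I_{-1}$ each produce a density with the same property for $p+1$. To see this, substitute $y=1+\theta(z-1)$. At fixed $\theta$, the kernels $1$, $1/y$, $1/z$ and $y/z^2$ are nonincreasing in $z$. Now $\beta$ has $p=1/2$, and the densities of $Z_{-1}$ and $Z_{-2}$ are positive multiples of $(I_0+I_{-1})U^2\beta$ and $(I_0+I_{-1})I_1U^3\beta$. They have $p=7/2$ and $11/2$. Both obey Eq.\eqref{mono}, because $z/(z-1)$ decreases.

The remaining term is a positive multiple of
\begin{equation}
R(n)=\frac{H(n)\,(n^2+3n+5)}{(n+1)n(n-1)^2(n-2)^2(n-3)}\,,\qquad H(n)=\frac{\Gamma(n-5)}{\Gamma(n-5/2)}\,.
\end{equation}
Here $H$ is the transform of $z^{5/2}(z-1)^{3/2}/\Gamma(5/2)>0$. Since $n^2+3n+5=n(n+1)+2(n+1)+3$, the density is positive. The monotonicity in Eq.\eqref{mono} is equivalent to
\[
\tfrac{13}2\rho-(z-1)\frac{d\rho}{dz}-\left(1-\frac1z\right)\rho\geq0\,.
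\]
This combination has the transform
\begin{equation}
\left(\tfrac{13}2-n\right)R(n)+(n+1)R(n+1)=\frac{H(n)\,W(n)}{4(n-\frac52)(n+2)(n+1)n^2(n-1)^2(n-2)^2(n-3)}\,,
\end{equation}
where
\begin{align}
W&=11n^4+131n^3+301n^2-1214n-1080\nonumber\\
&=2415+(n-3)\left[3495+1581(n-2)+219(n-2)^2+11(n-2)^2(n-1)\right].
\end{align}
Each of the five terms has a positive coefficient and cancels factors of the denominator. What remains is $H$ times a product of factors $1/(n-c)$, which is the transform of a positive function. This proves Eq.\eqref{mono}.

Bound I therefore holds for $\rho_+$ with $p=13/2$ and $b=0$. It also holds with $b=1/s_0'$, because $se^{-s/s_0'}$ increases below $s_0'$.

\medskip
The other condensate terms make $\rho$ negative or singular near $s=a$, so Bound I does not apply automatically to the complete expansion. For that case we use the one-pole sum rule, with a threshold $s_0<s_0'$, at the same $\mu$ and $T^2$. Its mass $M_X^2$ is the Borel-weighted mean of $s$ below $s_0$. The corresponding variance is identically $v=T^4\,\partial M_X^2/\partial T^2$, whatever the sign of $\rho$.

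\medskip\noindent{\bf Bound II.} Suppose that $\lambda_X^2>0$, that $v\geq0$ (a flat or rising Borel platform), and that $\rho>0$ on $[s_0,s_0']$. Let $\eta$ be the fraction of $L[1]$ coming from this interval, and $\bar s$ the Borel-weighted mean of $s$ on it. Then the two-pole roots obey
\begin{equation}\label{II}
M_2^2-M_1^2\geq2\sqrt{\eta(1-\eta)}\,(\bar s-M_X^2)\,,\qquad\mbox{and}\qquad M_2^2\geq\bar s\ \mbox{ if }\ M_1\geq M_X\,.
\end{equation}

Let $v'\geq0$ be the variance on $[s_0,s_0']$. Splitting the integrals at $s_0$ gives
\begin{align}
\sigma^2&=(1-\eta)v+\eta v'+\eta(1-\eta)(\bar s-M_X^2)^2\,,\nonumber\\
0=\langle Q\rangle&=(1-\eta)\left[Q(M_X^2)+v\right]+\eta\left[Q(\bar s)+v'\right].
\end{align}
The first line and Eq.\eqref{roots} give the first inequality. If $M_1\geq M_X$, then $Q(M_X^2)\geq0$, and the second line forces $Q(\bar s)\leq0$. This gives the second inequality. The argument holds for any current and at any order in $\alpha_s$.

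To estimate such means, consider a density on $(s_t,s_0')$ whose ratio to $(s-s_t)^\ell$ is nonnegative and nondecreasing. Two nondecreasing functions have nonnegative covariance. Applying this with the weight $(s-s_t)^\ell e^{-\tau s}$ gives
\begin{equation}\label{mean}
\mbox{mean of }s\ \geq\ s_t+T^2\,\frac{\gamma(\ell+2,y)}{\gamma(\ell+1,y)}\,,\qquad y=\frac{s_0'-s_t}{T^2}\,,
\end{equation}
where $\gamma$ is the lower incomplete gamma function.

Finally, Ref.\cite{Wang21} tests a hadronic spectrum by asking whether the ratio $\kappa$ of its Borel transform to $L[1]$ has a platform. Differentiation gives
\begin{equation}\label{kappa}
T^4\,\frac{d\ln\kappa}{dT^2}=\langle s\rangle_{\rm had}-\langle s\rangle\,,
\end{equation}
so Eq.\eqref{mean} also controls this test.

\section{Numerical results and discussions}

We take the central inputs and the running of Ref.\cite{Wang21}, which give the values in Table \ref{in}. Unless stated otherwise, $T^2=3\,\rm{GeV}^2$ and $\sqrt{s_0'}=5.1\,\rm{GeV}$. All numbers were evaluated by hand.

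\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline\hline
$\mu$\,(GeV)&$m_c$\,(GeV)&$m_s$\,(GeV)&$\Sigma$\,(GeV$^3$)&$m_0^2$\,(GeV$^2$)\\\hline
2&1.134&0.095&0.01352&0.677\\
3&1.044&0.0875&0.01468&0.632\\\hline\hline
\end{tabular}
\end{center}
\caption{The input parameters.}\label{in}
\end{table}

For the density $\rho_+$ and $M_1=4.118\,\rm{GeV}$, Bound I with $b=1/s_0'$ gives
\begin{equation}
M_2\geq4.95\,{\rm GeV}\ \ (\mu=2\,{\rm GeV})\,,\qquad M_2\geq5.08\,{\rm GeV}\ \ (\mu=3\,{\rm GeV})\,.
\end{equation}
With $b=0$, the limits are $4.85$ and $4.95\,\rm{GeV}$ for every threshold. The limit is monotone in each parameter. For the whole range $M_1\geq4.08\,\rm{GeV}$, $m_c\leq1.17\,\rm{GeV}$, $T^2\leq3.3\,\rm{GeV}^2$ and $\sqrt{s_0'}\leq5.2\,\rm{GeV}$, we find $M_2\geq4.76\,\rm{GeV}$, for any number of poles.

For the complete expansion we apply Bound II at $\mu=2\,\rm{GeV}$, where Eq.\eqref{pub} supplies the one-pole result. Between $\sqrt s=4.7$ and $5.1\,\rm{GeV}$ the density is positive, increasing and about $90\%$ perturbative. Eq.\eqref{mean} with $\ell=0$ and $s_t=s_0$ gives $\bar s\geq23.63\,\rm{GeV}^2$. Hence, if the two sum rules share their ground state,
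\begin{equation}\label{main}
M_2\geq4.86\,\rm{GeV}\,.
\end{equation}
Over the full ranges of $T^2$, $s_0$ and $s_0'$ in Sect.2, the limit stays above $4.75\,\rm{GeV}$.

The same interval contributes $2.16\times10^{-6}\,\rm{GeV}^{10}$ to $L[1]$, with $\bar s=23.9\,\rm{GeV}^2$. The published pole contributes $6.1\times10^{-6}\,\rm{GeV}^{10}$. Thus $\eta=0.26$, and Eq.\eqref{II} gives $M_2^2-M_1^2\geq5.9\,\rm{GeV}^2$ without any assumption on $M_1$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|rrrr|r|rrrr|r|}\hline\hline
&\multicolumn{5}{c|}{$\mu=2\,\rm{GeV}$}&\multicolumn{5}{c|}{$\mu=3\,\rm{GeV}$}\\\hline
$D$&$L[1]$&$L[d]$&$L[d^2]$&$L[d^3]$&$L[Q_0]$&$L[1]$&$L[d]$&$L[d^2]$&$L[d^3]$&$L[Q_0]$\\\hline
0&6.97&9.1&120&315&65&11.06&8.2&194&251&125\\
3&2.82&$-8.0$&77&$-437$&89&4.09&$-14.6$&136&$-921$&161\\
5&$-0.96$&6.1&$-55$&495&$-69$&$-1.21$&8.6&$-82$&796&$-102$\\
6&$-0.93$&4.7&$-38$&283&$-48$&$-1.58$&9.7&$-84$&713&$-105$\\
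8&0.43&$-4.0$&41&$-419$&51&0.62&$-6.5$&72&$-806$&88\\
10&$-0.03$&0.4&$-6$&85&$-7$&$-0.04$&0.6&$-8$&125&$-10$\\\hline
sum&8.30&8.4&139&322&80&12.95&5.9&228&158&158\\\hline\hline
\end{tabular}
\end{center}
\caption{Quark-sector moments by condensate dimension $D$, in units of $10^{-6}$ times the appropriate power of GeV. Here $d=s-18\,\rm{GeV}^2$ and $Q_0=(s-4.118^2)(s-4.684^2)$. The last digit of $L[d^3]$ is not significant.}\label{mom}
\end{table}

We now solve the sum rule directly, using the moments in Table \ref{mom}. For $D\leq5$ we inverted Eq.\eqref{XYZ} and applied Simpson's rule in $\ln z$ with steps $0.1$--$0.2$. For $D\geq6$ we reduced the integrals to $E_k=\int_a^\infty ds\,s^k\beta e^{-\tau s}$ and subtracted the small tails above $s_0'$. With Bessel functions of argument $a\tau/2$,
\begin{align}
E_0&=\frac a2e^{-a\tau/2}(K_1-K_0)\,,\qquad E_1=\frac{aT^2}2e^{-a\tau/2}K_1\,,\nonumber\\
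E_{k+2}&=\left[(k+2)T^2+a\right]E_{k+1}-\left(k+\tfrac12\right)aT^2E_k\,.
\end{align}
Eq.\eqref{roots} then gives Table \ref{res}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
$\mu$\,(GeV)&$\langle s\rangle$\,(GeV$^2$)&$\sigma^2$\,(GeV$^4$)&$M_1$\,(GeV)&$M_2$\,(GeV)&$\lambda_2$\,(GeV$^5$)\\\hline
2&19.0&15.7&3.84&4.76&0.093\\
3&18.5&17.4&3.73&4.72&0.109\\\hline\hline
\end{tabular}
\end{center}
\caption{Both roots of the two-pole sum rule. The observed pair would require $\sigma^2\leq6.2\,\rm{GeV}^4$.}\label{res}
\end{table}

At $\mu=3\,\rm{GeV}$ we recover the published $M_2$ and $\lambda_2$. At $\mu=2\,\rm{GeV}$ our one-pole sum rule gives $M_X=4.16\,\rm{GeV}$ and $\lambda_X=0.044\,\rm{GeV}^5$, again close to the published values. It also gives $v\approx9\,\rm{GeV}^4$, so the hypothesis $v\geq0$ of Bound II is met. These agreements indicate that the omitted gluon terms are small.

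The partner of the published upper root lies at $3.73\,\rm{GeV}$, and the gap is about $1.0\,\rm{GeV}$ rather than $0.57\,\rm{GeV}$. This can be checked without our second and third moments. The published $M_2$ and $\lambda_2$ give $w_2=7.4\times10^{-6}\,\rm{GeV}^{10}$, and therefore
\begin{equation}
M_1^2=\frac{L[s]-w_2M_2^2}{L[1]-w_2}=(3.69\,{\rm GeV})^2\,.
\end{equation}

The observed pair requires $L[Q_0]=0$. Any positive spectrum confined between the two masses, including one with the $X(4274)$, requires $L[Q_0]\leq0$. In the units of Table \ref{mom}, we find instead the following.
\begin{itemize}
\item $L[Q_0]$ is positive at every order of truncation.
\item Among thresholds above $4.684\,\rm{GeV}$, it is smallest at that value, where it equals $47$ and $113$ at the two scales.
\item Rescale $\Sigma$ by $\zeta$, $m_0^2$ by $\zeta'$ and the factorized condensates by $\varrho$. In terms of the rows $L_D$ of the table,
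\[
L[Q_0]=L_0+\zeta(L_3+\zeta'L_5)+\varrho\zeta^2(L_6+\zeta'L_8+\zeta'^2L_{10})\,.
\]
At both scales this exceeds $40$ for $0.77\leq\zeta\leq1.27$, $0.875\leq\zeta'\leq1.125$ and $1\leq\varrho\leq2$.
\end{itemize}
The individual roots are less stable than their gap. Stopping at $D=6$ for $\mu=3\,\rm{GeV}$ would give $4.06$ and $4.89\,\rm{GeV}$.

These results concern the method, and do not determine the nature of the $X(4685)$. Charmonium shows the distinction. Its leading-order vector density is proportional to $\beta(3-\beta^2)$ and has $p=1/2$. For $M_1=m_{J/\psi}$ and $m_c\leq1.275\,\rm{GeV}$, Bound I gives
\[
M_2^2-M_1^2>\tfrac43(M_1^2-4m_c^2)>4.1\,{\rm GeV}^2
\]
for all $T^2$, $s_0'$ and $N$. The measured value is $4.0\,\rm{GeV}^2$. At this order the method cannot reproduce even an established 1S/2S pair, in line with Ref.\cite{MdS}.

We close with the two-meson states, at $\mu=3\,\rm{GeV}$. The S-wave channels of Ref.\cite{Wang21} open at $4.08\,\rm{GeV}$ or above. For any nondecreasing density in such a channel, Eq.\eqref{mean} with $\ell=0$ gives a mean of at least $19.2\,\rm{GeV}^2$. The P-wave channels open at $3.96\,\rm{GeV}$ or above. For them, any density satisfying the condition with $\ell=1$ has a mean of at least $20.3\,\rm{GeV}^2$. Every positive combination therefore has
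\[
\frac{d\ln\kappa}{dT^2}\gtrsim0.08\,{\rm GeV}^{-2}\,.
\]
The rise of $\kappa$ found in Ref.\cite{Wang21} thus persists for all decay constants and all such shapes.

However, the two published poles with their published residues have $\langle s\rangle_{\rm had}=19.85\,\rm{GeV}^2$. By Eq.\eqref{kappa}, they give $d\ln\kappa/dT^2\approx0.15\,\rm{GeV}^{-2}$. Their $\kappa$ also rises, so this test does not single out the tetraquark poles.

\section{Conclusion}

We have proved a sharp lower bound on the radial gap of Borel sum rules, valid for every threshold and any number of poles. It depends on the growth exponent of the spectral density, for which we established the value $13/2$ in the leading positive terms of the $X(4140)$ current. A second bound covers densities which are negative at low energies, provided that the one-pole platform is flat or rising. With the $X(4140)$ as the common ground state, it places the excited root at or above $4.86\,\rm{GeV}$ for the central thresholds.

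The two bounds and the exponent are exact under the stated hypotheses. The explicit roots are numerical results for the quark sector at the center of the Borel window. They show that the value $4.70\,\rm{GeV}$ belongs to a solution whose lower root is near $3.7\,\rm{GeV}$. Its agreement with the $X(4685)$ is therefore not evidence that this state is the radial excitation of the $X(4140)$.

\end{document}
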